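# Exotic orbits of particles with arbitrarily small spin around Kerr and Schwarzschild black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spinning test particles have orbits that are permanently asymmetrical about the equatorial plane, however small their spin $S$ is. Such orbits had been seen numerically only for $S\sim1$, and were attributed to spin-spin coupling. Around every rotating Kerr black hole, they occupy a phase-space volume at least proportional to $S$, and their asymmetry does not vanish as $S\to0$. They are produced by a locking of the radial and polar motions at order $S^2$. We compute the locking potential at small inclination and obtain a necessary and sufficient criterion for asymmetry at these resonances in the small-spin limit. For a pole-dipole particle, the spin axis must lie within $54.7^\circ$ of the orbital axis. We also prove that stable asymmetrical orbits exist around a Schwarzschild black hole, so spin-spin coupling is not necessary.

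## 1. Introduction

Geodesic motion around a Kerr black hole is integrable [1], and a bound orbit oscillates independently in $r$ and $\theta$. If the two frequencies are incommensurate, the orbit fills a region that is symmetrical about the equatorial plane. Resonant geodesics can break this symmetry, as Hirata [2] and van de Meent [3] pointed out, but they form a set of measure zero.

A spinning particle obeys the Mathisson–Papapetrou–Dixon (MPD) equations [4] instead. Han [5] noticed asymmetrical solutions of these equations, and Han and Yang [6] surveyed them numerically. Their indicator was $z_++z_-$, where $z_+$ and $z_-$ are the supremum and infimum of $z=r\cos\theta$ on the orbit. They concluded that the asymmetry needs $S\sim1$, and conjectured that it is absent for $S<0.1$. They saw no example around a Schwarzschild black hole, and so ascribed the effect to spin-spin coupling. They left open a criterion for its occurrence.

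Much is known about the dynamics at small spin. The Carter constant survives at order $S$ [7, 8]. It also survives at order $S^2$ if the body has the quadrupole of a black hole [9, 10]. Pole-dipole motion can be chaotic [11], and Zelenka et al. [12] found numerically that its resonances in Schwarzschild spacetime have widths proportional to $S$. Ramond [13] has used closed orbits on resonant Kerr tori to examine the existence of constants of motion. To our knowledge, none of these works establishes a positive-measure family of asymmetrical orbits.

In this paper we disprove the small-spin conjecture for every rotating black hole and give a criterion for asymmetry (Theorem 1). We then show that the rotation of the black hole is not needed (Theorem 2). Both theorems apply to the untruncated equations integrated in Ref. [6]. Theorem 1 also covers bodies with a spin-induced quadrupole, such as neutron stars.

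We use signature $(-,+,+,+)$ and set $G$, $c$, the black hole mass and the particle's constant mass equal to one.

## 2. Mathisson–Papapetrou–Dixon equations and locking effect at second order in spin

With the Tulczyjew condition, the MPD equations are

$$
\frac{Dp^\mu}{D\tau}=-\frac12R^\mu{}_{\nu\rho\sigma}\upsilon^\nu S^{\rho\sigma},\qquad
\frac{DS^{\mu\nu}}{D\tau}=p^\mu\upsilon^\nu-p^\nu\upsilon^\mu,\qquad
p_\mu S^{\mu\nu}=0, \tag{1}
$$

where $\upsilon$ is the four-velocity. Write the momentum as $mu$ and the spin vector as $Ss$, with $u$ and $s$ unit vectors. Then $\upsilon=u+O(S^2)$. Choose an orthonormal triad $e_i(x,u)$ orthogonal to $u$, define $\varpi_3=e_2\cdot De_1$ and cyclically, and put

$$
s=s_ie_i=\sqrt{1-\sigma^2}\,(\cos\psi\,e_1+\sin\psi\,e_2)+\sigma e_3 .
$$

In the space of $(x,u,s)$, the motions are the curves tangent to the kernel of $d\alpha$, where

$$
\alpha=m\,u_\mu dx^\mu+S(\sigma\,d\psi+s_i\varpi_i),\qquad
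m=1-\frac\kappa2S^2\mathcal E(s,s), \tag{2}
$$

and $\mathcal E(s,s)=R_{\mu\alpha\nu\beta}u^\mu s^\alpha u^\nu s^\beta$. This is the standard action with its constraints solved [14, 15]. For $\kappa=0$ it gives Eq. (1) exactly. Other values add a spin-induced quadrupole, with $\kappa=1$ for a black hole and $\kappa>1$ for a neutron star.

We will use the following result of Compère, Druart and Vines [9]. *For $\kappa=1$ in Kerr spacetime, there is a stationary, axisymmetric function, polynomial in $p^\mu$ and $S^{\mu\nu}$, which reduces to the Carter constant $K$ at $S=0$ and whose derivative along the motion is $O(S^3)$.*

**Geodesics and parallel transport.** Let $E$ and $L$ be the energy and axial angular momentum, and set

$$
K=Q+(L-aE)^2,\qquad b=a^2(1-E^2),\qquad \Upsilon^2=L^2+b .
$$

In Mino time, $d\lambda=d\tau/\Sigma$ with $\Sigma=r^2+a^2\cos^2\theta$, geodesics obey

$$
\begin{aligned}
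(dr/d\lambda)^2&=R(r)=-(1-E^2)r^4+2r^3-(\Upsilon^2+Q)r^2+2Kr-a^2Q,\\
(d\cos\theta/d\lambda)^2&=Q-(\Upsilon^2+Q)\cos^2\theta+b\cos^4\theta .
\end{aligned}\tag{3}
$$

The roots of $R$ are $r_1>r_2>r_3>r_4$, and the orbit lies in $[r_2,r_1]$. Let $T$ and $q$ be the radial and polar phases. They grow at constant rates $\Upsilon_r$ and $\Upsilon_\theta$, and they vanish at $r=r_1$ and at $\cos\theta=\iota:=\max\cos\theta$, respectively.

Let $I$ be the polar action and $-H_0(I)$ the radial action. We write $\simeq$ for equality up to a closed form. At fixed $(E,L)$,

$$
u_\mu dx^\mu\simeq I\,dq-H_0\,dT,\qquad H_0'=\omega:=\Upsilon_\theta/\Upsilon_r,\qquad dK/dI=2\Upsilon_\theta>0 .
$$

We take Marck's triad [16, 17], which is regular for the nearly equatorial orbits used below. Its leg $e_3$ is parallel transported and defines the orbital axis. A parallel spin has constant $\sigma$ and, up to an orientation sign,

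$$
\frac{d\psi}{d\lambda}=\sqrt K\left[\frac{E(r^2+a^2)-aL}{K+r^2}+a\,\frac{L-aE\sin^2\theta}{K-a^2\cos^2\theta}\right]. \tag{4}
$$

Rotate $e_1,e_2$ by the periodic part of this angle. Parallel transport then becomes the flow of

$$
\mathcal D=\partial_T+\omega\,\partial_q+\nu\,\partial_\psi ,
$$

where $\nu$ is the mean of Eq. (4) divided by $\Upsilon_r$. Both $\omega$ and $\nu$ are analytic in $(E,L,Q)$ across $Q=0$, because the polar averages are analytic in $\iota^2$.

**Canonical form.** Fix the conserved quantities $E=-\alpha(\partial_t)$ and $L=\alpha(\partial_\phi)$, and drop $t$ and $\phi$. On compact sets with $Q>0$ and $|\sigma|<1$, there are coordinates in which

$$
\alpha\simeq I\,dq+S\sigma\,d\psi-H\,dT,\qquad
H=H_0(I)+S\sigma\nu(I)+S^2H_2+O(S^3). \tag{5}
$$

They are analytic in all variables, including $S,E,L$, and agree with the geodesic coordinates at $S=0$.

To see this, reach the level set of $(E,L)$ from the geodesic one by changing $u_t,u_\phi$ at fixed $(T,q,Q,\sigma,\psi)$. To first order the change is linear in $s$. Cartan's formula gives

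$$
\alpha\simeq I\,dq-H_0\,dT+S(\sigma\,d\psi+\beta_I\,dI+\beta_q\,dq+\beta_T\,dT)+O(S^2),
$$

with each $\beta$ linear in $s$. Take $I+S\beta_q$ and $q-S\beta_I$ as the new $I$ and $q$. The result is the member $\epsilon=1$ of the family

$$
\alpha_\epsilon=I\,dq+S\sigma\,d\psi-(H_0+SH_1)\,dT+\epsilon S^2\hat\beta ,
$$

where $H_1=-\omega\beta_q-\beta_T$ and $\hat\beta$ is an analytic one-form.

We now use Moser's deformation method [18]. On each slice $T=\text{const}$, solve $i_Zd\alpha_\epsilon=-S^2\hat\beta$ for a vector $Z$ tangent to the slice. After the two spin equations are divided by $S$, this linear system is invertible at $S=0$. Hence $Z$ is analytic, with orbital components $O(S^2)$ and spin components $O(S)$. Its flow pulls $\alpha_1$ back to $\alpha_0+O(S^2)\,dT$, up to an exact form.

At $S=0$ the spin equations are $d\sigma/dT=-\partial_\psi H_1$ and $d\psi/dT=\partial_\sigma H_1$, and they must describe parallel transport. Thus $H_1-\sigma\nu$ is independent of $s$. It is also linear in $s$, so it vanishes. This proves Eq. (5).

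Next compare a general $\kappa$ with $\kappa=1$. Points with the same canonical coordinates differ by $O(S^2)$ in $(x,u)$ and by $O(S)$ in $s$. Evaluate the difference of the two forms (2) on $\mathcal D$. At order $S^2$ both displacements contribute only total derivatives, because geodesics extremize $\int u_\mu dx^\mu$ and parallel spins extremize $\int(\sigma\,d\psi+s_i\varpi_i)$ on a fixed worldline. Only the explicit change of $m$ remains:

$$
H_2=H_2\big|_{\kappa=1}+\frac{1-\kappa}{2}\,\mathcal E(s,s)\frac{d\tau}{dT}+\mathcal D(\text{a periodic function}). \tag{6}
$$

**Resonant geodesics.** Fix an integer $n\ge2$. We call an eccentric, bound equatorial geodesic a *reference orbit* if $\omega-n$ changes sign there as the semilatus rectum varies at fixed eccentricity, and if

$$
2K-\Upsilon^2=(L-aE)(L-3aE)-a^2\ge0 . \tag{7}
$$

Condition (7) holds for all retrograde orbits, since they have $L<-1$. It also holds for prograde orbits with $L\ge(2+\sqrt2)a$. For retrograde orbits of fixed eccentricity, $\omega$ is analytic, diverges at the separatrix and tends to $1$ at infinity. Reference orbits therefore exist for every $a\in(0,1]$, every $n\ge2$ and every eccentricity in $(0,1)$.

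We need two properties of these orbits. The first is

$$
\omega'=\partial\omega/\partial I<0 . \tag{8}
$$

Put $X=(1-E^2)(r_1-r_3)(r_2-r_4)$ and $x=(1-E^2)(r_1-r_2)(r_3-r_4)/X$. Then $\Upsilon_r=\pi\sqrt X/(2\mathsf K(x))$, where $\mathsf K$ is the complete elliptic integral with parameter $x$ [17]. The classical quadratic invariant of the quartic $R$ is

$$
\mathcal I=X^2(1-x+x^2)=(\Upsilon^2+Q)^2-12K+12bQ>0 ,
$$

so that

$$
\omega=\frac2\pi\,\mathsf K(x)(1-x+x^2)^{1/4}\left(\Upsilon_\theta^4/\mathcal I\right)^{1/4}.
$$

The power series of $\mathsf K$ gives $\mathsf K'/\mathsf K\ge1/4$. Hence $\mathsf K(x)(1-x+x^2)^{1/4}$ is increasing on $(0,1)$.

With $\Delta=r^2-2r+a^2$, we have $R=[E(r^2+a^2)-aL]^2-\Delta(r^2+K)$. Thus $\partial_QR=-\Delta\le0$ at every root, and the intervals $[r_4,r_3]$ and $[r_2,r_1]$ shrink as $Q$ grows. Their cross-ratio $x$ therefore has $\partial_Qx\le0$.

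Finally, the polar equation gives $\Upsilon_\theta^2=\Upsilon^2+Q-3bQ/(2\Upsilon^2)+O(Q^2)$. At $Q=0$,

$$
\partial_Q\ln\frac{\mathcal I}{\Upsilon_\theta^4}
=\frac{3\left[4\Upsilon^2(2K-\Upsilon^2)+b(5\Upsilon^4-12K)\right]}{\Upsilon^4\,\mathcal I}>0 ,
$$

by Eq. (7) and $\Upsilon^4>12K$. This proves Eq. (8). Near a reference orbit, $\omega=n$ is therefore an analytic surface $Q=Q_*(E,L)$, and $Q_*$ takes both signs.

The second property is that $\nu$ is not constant on this surface. For $Q=0$, introduce

$$
w=\frac{\sqrt K}{r},\qquad \xi=\Upsilon\lambda,\qquad \gamma=\frac{\sqrt K}{\Upsilon^2},\qquad \eta=\frac{(1-E^2)K}{\Upsilon^2}.
$$

Equations (3) and (4) then lose all explicit dependence on $a$:

$$
\left(\frac{dw}{d\xi}\right)^2=2\gamma(w^3+w)-w^2-\eta,\qquad
\left|\frac{d\psi}{d\xi}\right|=\frac{\sqrt{1-\eta}}{1+w^2}. \tag{9}
$$

The roots $0<w_1<w_2<w_3$ have elementary symmetric functions $1/(2\gamma)$, $1$ and $\eta/(2\gamma)$. The inequality of arithmetic and geometric means gives $\eta\le1/9$.

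The condition $\omega=n$ now reads

$$
w_1:w_2:w_3=v:(v+x):(v+1),\qquad 3v+1+x=\left(\frac{\pi n}{2\mathsf K(x)}\right)^2 .
$$

This is a single analytic curve in the $(\gamma,\eta)$ plane. Along it the eccentricity $x/(2v+x)$ increases from $0$ to $1$. Every eccentricity close to that of the reference orbit occurs on a nearby resonant equatorial orbit. By analyticity, it suffices to show that $|\nu|$ varies near $x=0$.

Let $w_0$ be the stable equilibrium of Eq. (9), put $Y=w_0^2$, and define $k$ and $B$ by

$$
\gamma=\frac{w_0}{1+3Y},\qquad k^2=\frac{1-3Y}{1+3Y},\qquad 1-\eta=\frac{(1+Y)^2}{1+3Y}+k^2B^2 .
$$

The displacement from equilibrium obeys $\delta w''+k^2\delta w=3\gamma\,\delta w^2$. To order $B^2$ its mean is $3\gamma B^2/(2k^2)$, its mean square is $B^2/2$, and its frequency is $k[1-15\gamma^2B^2/(4k^4)]$. Over one radial period, therefore,

$$
\oint g(w)\,d\xi=\frac{2\pi}{k}\left[g+B^2\left(\frac{g''}{4}+\frac{3\gamma g'}{2k^2}+\frac{15\gamma^2g}{4k^4}\right)\right]_{w_0}+O(B^4). \tag{10}
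$$

Applying this to Eq. (9), we find to order $B^2$

$$
\omega=\frac1k\left[1+\frac{15\gamma^2B^2}{4k^4}\right],\qquad
\frac{|\nu|}{\omega}=\sqrt{\frac{1+k^2}{2}}\left[1-\frac{3YB^2}{(1+Y)(1-3Y)}\right].
$$

Eliminating $k$ with $\omega=n$ gives

$$
|\nu|=\sqrt{\frac{n^2+1}{2}}\left[1-\frac{3Y(3-5Y)}{8(1+Y)(1-3Y)}B^2+O(B^4)\right].
$$

This is not constant, since $0<Y<1/3$.

Two consequences follow. First, $\nu$ is Diophantine at almost every point of the resonant surface. Second, together with Eq. (8), no integer relation among $1,\omega,\nu$ holds identically. These three numbers are thus rationally independent on a dense set of $(E,L,Q)$.

**The locking potential.** Put $\chi=q-nT$. On the resonant surface, let $\langle\cdot\rangle$ denote the average over $T$ and $\psi$ at fixed $\chi$.

For $\kappa=1$, expand the conserved function of Ref. [9] as $K(I)+SF_1+S^2F_2+\cdots$. At order $S$, Eq. (5) gives $\mathcal DF_1=0$. By the density just proved, $F_1$ does not depend on the angles. At order $S^2$ we then have

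$$
\mathcal DF_2=K'(I)\,\partial_qH_2+\partial_\sigma F_1\,\partial_\psi H_2 .
$$

Averaging shows that $\partial_\chi\langle H_2\rangle=0$ for $\kappa=1$.

Since $\mathcal E$ is trace-free, the $\psi$-average of $\mathcal E(s,s)$ is $P_2(\sigma)\mathcal E_{33}$, with $P_2=(3\sigma^2-1)/2$. Equation (6) now gives, for every $\kappa$,

$$
\langle H_2\rangle=c_0(\sigma)+\frac{1-\kappa}{2}P_2(\sigma)V(\chi),\qquad
V(\chi)=\frac1{2\pi}\oint\Sigma\,\mathcal E_{33}\,d\lambda , \tag{11}
$$

where $c_0$ is analytic for $|\sigma|<1$.

It remains to compute $V$. With $y=a\cos\theta$, Marck's tidal tensor [16] has

$$
\mathcal E_{33}=\operatorname{Re}\left[\frac1{(r+iy)^3}+\frac{3(K-iry)^2}{K(r+iy)^5}\right].
$$

This is even in $y$, so $V$ is even and $\pi$-periodic. Expanding in $y$,

$$
\Sigma\,\mathcal E_{33}=\frac1r+\frac{3K}{r^3}-\frac{y^2}{K^{3/2}}\left(3w+35w^3+42w^5\right)+O(y^4).
$$

At small inclination, $y=a\iota\cos(\xi+\chi)+O(\iota^3)$, with $\xi=0$ at apocenter. We therefore need $M_j=\oint w^j\cos2\xi\,d\xi$ on the reference orbit. Computing $(w^j)''$ from Eq. (9) and integrating twice by parts gives

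$$
j(2j+1)\gamma M_{j+1}=(j^2-4)M_j-j(2j-1)\gamma M_{j-1}+j(j-1)\eta M_{j-2}.
$$

Starting from $M_0=0$, we obtain

$$
M_2=-\frac{M_1}\gamma,\quad M_3=-\frac35M_1,\quad M_4=\frac{4+2\eta}{7\gamma}M_1,\quad
M_5=\left(\frac7{15}+\frac{4-5\eta}{21\gamma^2}\right)M_1 .
$$

The function $w(\xi)$ is elliptic, with periods $2\pi\omega$ and $2i\ell$, where $\ell>0$. It has one pole per cell, at $i\ell$. It is even about this pole, with leading term $2/[\gamma(\xi-i\ell)^2]$. Suppose that $g(\xi)$ is meromorphic with no other poles, has the same real period, and satisfies $g(\xi+2i\ell)=\Lambda g(\xi)$. Integration around a cell gives

$$
(1-\Lambda)\oint g\,d\xi=2\pi i\operatorname{Res}_{i\ell}g . \tag{12}
$$

For $g=we^{2i\xi}$ this yields $M_1=-4\pi/(\gamma\sinh2\ell)$. Collecting terms,

$$
V=V_0+\iota^2\,[A\cos2\chi+o(1)],\qquad
A=\frac{a^2\Upsilon}{K^2\sinh2\ell}\left(\frac85+\frac{8-10\eta}{\gamma^2}\right). \tag{13}
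$$

Here $V_0$ is independent of $\chi$. The remainder and its $\chi$-derivatives tend to zero as we approach the reference orbit. Since $\eta\le1/9$, we have $A>0$ whenever $a\ne0$.

## 3. Asymmetrical orbits with arbitrarily small spin

Choose an open set $U$ of values $(E,L)$ near the reference orbit, with $Q_*>0$. By Eq. (13) and the symmetries of $V$, we can choose it so that the only critical points of $V$ are nondegenerate maxima at $0,\pi$ and nondegenerate minima at $\pm\pi/2$.

Write $I=I_*+Sp$, where $I_*$ is the resonant action. Equation (5) becomes $\alpha/S\simeq p\,d\chi+\sigma\,d\psi-h\,dT$, with

$$
h=\sigma\nu+S\left(\tfrac12\omega'p^2+\nu'\sigma p+H_2\right)+O(S^2).
$$

All coefficients are evaluated at $I_*$. The average of the bracket is the pendulum Hamiltonian

$$
\bar h_0=-\tfrac12|\omega'|\,\tilde p^{\,2}+\frac{1-\kappa}2P_2(\sigma)V(\chi)+c_1(\sigma),\qquad
\tilde p=p+\frac{\nu'}{\omega'}\sigma , \tag{14}
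$$

with $c_1$ analytic. The quantity $S\omega'\tilde p$ is the amount by which the spin-corrected frequency ratio exceeds $n$.

**Theorem 1.** *Let $0<a\le1$ and $\kappa\ne1$, and choose $U$ as above for any reference orbit. Regard $z_++z_-$ as a function of the initial data $(E,L,p,\chi,T,\sigma,\psi)$, with $(E,L)\in U$ and $|\sigma|<1$. As $S\to0$, it converges in measure on compact sets. Almost everywhere, its limit is nonzero if and only if*

$$
|\omega'|\,\tilde p^{\,2}<(1-\kappa)\,P_2(\sigma)\,\big[V(\chi)-V(\pi/2)\big], \tag{15}
$$

*and the limit then has the sign of $\cos\chi$.*

*In particular, there are constants $\delta,c,S_0>0$ such that, for every $0<S<S_0$, the orbits that remain bound for all time and have $z_++z_->\delta$ occupy a phase-space volume of at least $cS$.*

The volume is taken with any smooth positive density on the data $(x,u,s)$, modulo $t$ and $\phi$.

*Proof.* We first show that most pendulum motions persist for all time, and then read off their patterns.

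Fix $(E,L)\in U$ with $\nu$ Diophantine. We can then invert $\partial_T+\nu\partial_\psi$ on analytic functions of zero average. For any fixed $N$, finitely many averaging steps [19] give an analytic canonical transformation, $O(S)$-close to the identity, after which

$$
h=\sigma\nu+S\,\bar h(p,\chi,\sigma;S)+O(S^N),\qquad \bar h=\bar h_0+O(S).
$$

The Hamiltonian $\bar h$ is integrable. Away from its equilibria and separatrices, its actions are $\sigma$ and $\mathcal J=\oint p\,d\chi/2\pi$.

We claim that the Hessian of $\bar h_0$ in these actions is nondegenerate almost everywhere. Using $\tilde p$ in place of $p$ changes $\mathcal J$ at most by a multiple of $\sigma$, which does not affect the determinant. Put $g=|(1-\kappa)P_2(\sigma)/2|^{1/2}$. In each region of libration or rotation, scaling gives $\bar h_0=g^2\Phi(j)+c_1(\sigma)$ with $j=\mathcal J/g$. Direct differentiation yields

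$$
\det\operatorname{Hess}\bar h_0=\Phi''\big[c_1''+(gg')'(2\Phi-j\Phi')\big]-g'^2\,\Phi'(\Phi'-j\Phi''). \tag{16}
$$

The frequency $\Phi'$ is nonzero inside the region. It tends to zero at the separatrix, where $j\ne0$. It is thus not proportional to $j$, and $\Phi'(\Phi'-j\Phi'')\ne0$ for some $j$.

Keep this $j$ fixed and let $\sigma^2\to1/3$. The first term of Eq. (16) stays bounded, while $g'^2$ diverges. Each interval of $\sigma$ on which $P_2\ne0$ has such an endpoint. The determinant is therefore a nonzero analytic function in every region, which proves the claim.

We use the KAM theorem in the quantitative form of Biasco and Chierchia [20, Theorem 1]. For three degrees of freedom it implies the following.

> Consider an integrable Hamiltonian and a perturbation of size at most $\epsilon$, both analytic on a fixed complex neighbourhood of a bounded action-angle domain. Suppose that the norm of the unperturbed Hessian lies between fixed positive constants, and that its determinant is at least $d$ in modulus. If $\epsilon/d^8$ is small enough, invariant tori fill the domain up to measure $O(\sqrt\epsilon/d^8)$. Each torus is a graph over the angles, lies within $O(\sqrt\epsilon/d)$ of an unperturbed torus, and is densely filled by each of its orbits.

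Let $\Pi$ be conjugate to $T$, and apply this to $\exp(\Pi+h)$, which has the same orbits as $\Pi+h$. The Hessian determinant of its integrable part is

$$
e^{3(\Pi+\sigma\nu+S\bar h)}\,S^2\det\operatorname{Hess}\bar h .
$$

On compact sets where Eq. (16) is nonzero, $d$ is of order $S^2$, while $\epsilon=O(S^N)$. With $N=34$ the exceptional measure is $O(S)$. We project out $\Pi$ and exhaust each region by such compact sets.

It follows that, apart from initial data whose measure tends to zero, every orbit is bound for all time. Its closure, projected to $(T,p,\chi)$, approaches the product of the $T$-circle with the level curve of Eq. (14) through its initial point.

On these orbits, $z_\pm$ tend to the extrema of $r(T)\cos\theta(\chi+nT)$. Here $r$ and $\theta$ are the geodesic functions of the phases, $T$ is arbitrary, and $\chi$ ranges over the pendulum motion. There are three cases.

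1. If $\chi$ rotates, its range is invariant under $\chi\to\chi+\pi$. This reverses $z$, so $z_++z_-\to0$.
2. If $\chi$ librates about $\pm\pi/2$, the range is invariant under $(T,\chi)\to(-T,\pi-\chi)$. This also reverses $z$, so again $z_++z_-\to0$.
3. If $\chi$ librates about $0$, then $z_+\to r_1\iota$, attained at $T=\chi=0$. The value $-r_1\iota$ would require $T=0$ and $\chi=\pi$, which is outside the range. By compactness the limit of $z_++z_-$ is strictly positive. Libration about $\pi$ gives the mirror image.

Case 3 occurs exactly when $(1-\kappa)P_2(\sigma)>0$ and $\bar h_0$ exceeds its value at the saddle $\tilde p=0$, $\chi=\pi/2$. Since $V(\chi)\ge V(\pi/2)$, these two conditions together are Eq. (15).

The argument applies to almost every $(E,L)\in U$, and dominated convergence gives convergence in measure in all variables. For some $\delta>0$, the limit exceeds $2\delta$ on a compact set of positive measure. Since $dI=S\,dp$, the volume bound follows. ∎

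For the pole-dipole particle of Ref. [6], Eq. (15) requires $\sigma^2>1/3$. The spin must lie within $\arccos(1/\sqrt3)\approx54.7^\circ$ of alignment or anti-alignment with the orbital axis. For a neutron star the allowed range of tilts is the complementary one.

The spin-spin force is linear in $S$, and the term of Eq. (5) that is linear in $S$ does not depend on any angle. The locking comes instead from Eqs. (11) and (13), whose leading term is proportional to $(1-\kappa)a^2S^2$.

## 4. Asymmetrical orbits without spin-spin coupling

We now set $a=0$ and $\kappa=0$. The total angular momentum vector $\mathbf J$ is conserved. We take it as the polar axis, so that $z$ is the height above the invariable plane.

The relevant resonance is now $|\nu|=n$, between spin precession and radial motion. By Eq. (10), circular orbits have $\nu^2=1/(1-3Y)$. For each $n\ge2$, the implicit function theorem gives an arc of slightly eccentric resonant geodesics near $r=3(2n^2-1)/(n^2-1)$. For $n=2$ this radius is $7$.

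**Theorem 2.** *For every $n\ge2$ there are constants $\delta,c,S_0>0$ with the following property. For $0<S<S_0$, Eq. (1) in Schwarzschild spacetime has an open set of initial data near this resonance, of volume at least $cS$, whose orbits are bound for all time and satisfy*

$$
z_++z_-\ge\delta\,(z_+-z_-)>0 .
$$

*Proof.* We reduce the equations exactly, compute the return map over one radial period, and show that it has a stable region of asymmetrical orbits.

Let $\mathbf n_1$ be the direction of the particle's position, $\mathbf n_2$ the direction of the angular part of $u$, and $\mathbf n_3=\mathbf n_1\times\mathbf n_2$. Define $\vartheta_3=\mathbf n_2\cdot d\mathbf n_1$ and cyclically. With static unit vectors $e_t,e_r$, put $\mathcal U=\cosh\zeta\,e_t+\sinh\zeta\,e_r$ and $\rho=\sqrt{1+w^2}$. We write

$$
u=\rho\,\mathcal U+w\mathbf n_2,\quad e_1=\sinh\zeta\,e_t+\cosh\zeta\,e_r,\quad e_2=w\,\mathcal U+\rho\,\mathbf n_2,\quad e_3=\mathbf n_3 .
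$$

Let $f=1-2/r$, $\varepsilon=\rho\sqrt f\cosh\zeta$ and $P=\rho\sqrt f\sinh\zeta$. The connection forms are

$$
\varpi_1=\rho\vartheta_1-\frac{wP}\rho\vartheta_2,\qquad
\varpi_2=\frac\varepsilon\rho\vartheta_2,\qquad
\varpi_3=\varepsilon\vartheta_3-w\left(d\zeta+\frac{dt}{r^2}\right).
$$

Equation (2) becomes, exactly,

$$
\alpha=-E\,dt+J_i\vartheta_i+\frac Pf\,dr-S\sigma w\,d\zeta+S\sigma\,d\psi , \tag{17}
$$

where

$$
E=\varepsilon+\frac{S\sigma w}{r^2},\quad J_1=S\rho s_1,\quad J_2=\frac S\rho(\varepsilon s_2-wPs_1),\quad J_3=wr+S\sigma\varepsilon .
$$

Since $\mathbf J=J_i\mathbf n_i$, the height is $z=rJ_1/J$. At fixed $\mathbf J$, writing the frame $\mathbf n_i$ in Euler angles gives

$$
J_i\vartheta_i\simeq\frac{J_1\,dJ_2-J_2\,dJ_1}{J+J_3}.
$$

At fixed $E$ and $\mathbf J$, the motion thus reduces to the three variables $(T,\sigma,\psi)$.

At $S=0$, the variable $w$ obeys Eq. (9) with $d\xi=\vartheta_3$, $\gamma=1/J$ and $1-\eta=E^2$. A parallel spin has $\psi=\chi-\Psi$, where $\chi$ is constant and

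$$
\Psi=\int_0^\xi E\rho^{-2}\,d\xi .
$$

On a resonant geodesic $\Psi$ gains $2\pi n$ per radial period, so $\chi$ can replace $\psi$ as an angular coordinate.

Take $(E,J)$ within $O(S)$ of the values for such a geodesic. The order-zero part of the reduced $\alpha$ is closed. The order-$S$ part of $d\alpha$ restricts to $d\sigma\wedge d\chi$ on the slices $T=\text{const}$, and its kernel is the parallel transport flow $\partial_T$. Hence

$$
d\alpha=S\,d\sigma\wedge d\chi+S^2d\hat\beta
$$

for an analytic one-form $\hat\beta$. Integrating the kernel over one radial period gives the return map

$$
(\sigma,\chi)\mapsto(\sigma+S\,\partial_\chi G,\ \chi-S\,\partial_\sigma G)+O(S^2). \tag{18}
$$

Here $G$ is the coefficient of $S^2$ in $\oint\alpha$, taken along the loop with $\sigma$ and $\chi$ fixed.

To evaluate $G$, let $W(E,J,S_3)=\oint(P\,dr/f-S_3w\,d\zeta)$ be the radial action of a planar orbit with spin $S_3$ normal to its plane. On our loop,

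$$
J-J_3=\frac{J_1^2+J_2^2}{2J}+O(S^4).
$$

The radial terms of Eq. (17) therefore contribute $W(E,J,S\sigma)+\oint(J-J_3)\,d\xi+O(S^3)$. At leading order, Eq. (9) gives $dJ_1/d\xi=J_2$ and $dJ_2/d\xi=(3\gamma w-1)J_1$. Consequently,

$$
(J-J_3)\,d\xi+\frac{J_1\,dJ_2-J_2\,dJ_1}{2J}=\frac32\gamma^2wJ_1^2\,d\xi+O(S^3). \tag{19}
$$

For the planar orbit, to first order in $S_3$, the conserved quantities give

$$
w=\frac1{\gamma r},\quad \gamma=\frac1{J-S_3E},\quad \varepsilon=E-S_3\gamma^2w^3,\quad
\left(\frac{dw}{d\xi}\right)^2=P^2=\varepsilon^2-\rho^2(1-2\gamma w).
$$

Differentiating $\cosh\zeta=\varepsilon/(\rho\sqrt f)$ along this orbit gives $d\zeta+dt/r^2=(\varepsilon w/\rho^2+3S_3\gamma^2w^2)\,d\xi$. By stationarity of the action,

$$
\frac{\partial W}{\partial S_3}=\oint\varpi_3=\oint\left(\frac\varepsilon{\rho^2}-3S_3\gamma^2w^3\right)d\xi+O(S_3^2).
$$

At $S_3=0$ this equals $2\pi|\nu|$. To differentiate again, write it as a contour integral around $[w_1,w_2]$ and use

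$$
\frac{\partial}{\partial S_3}\frac{\varepsilon}{\rho^2P}\bigg|_{S_3=0}=-\gamma^2\left[\frac wP+\frac{w(1-2\gamma w)}{P^3}\right].
$$

The second derivative at $S_3=0$ is then

$$
W''=\gamma^2\left[2\,\partial_{E^2}\oint w(1-2\gamma w)\,d\xi-\oint(w+3w^3)\,d\xi\right]. \tag{20}
$$

Now combine Eqs. (19) and (20) with $\oint d\psi=-2\pi n$. Put $s_x+is_y=\sqrt{1-\sigma^2}\,e^{i\chi}$. Up to a constant,

$$
G=\frac{2\pi(|\nu|-n)}{S}\,\sigma+C_xs_x^2+C_ys_y^2+C_z\sigma^2, \tag{21}
$$

where

$$
C_x=\frac{3\gamma^2}2\oint w\rho^2\cos^2\Psi\,d\xi,\qquad
C_y=\frac{3\gamma^2}2\oint w\rho^2\sin^2\Psi\,d\xi,\qquad C_z=\frac{W''}2 .
$$

The mixed term vanishes because $w$ is even in $\xi$ and $\Psi$ is odd. At exact resonance, Eq. (21) is the Hamiltonian of a free rigid body. We show that $C_x$ is its smallest coefficient.

Apply Eq. (12) to $g=w\rho^2e^{2i\Psi}$. At $w=\pm i$ we have $(dw/d\xi)^2=E^2$, so $2i\,d\Psi$ has residues $\pm1$. The function $e^{2i\Psi}$ is thus meromorphic, and its simple poles are cancelled by $\rho^2$.

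On the imaginary axis $w$ is real. Hence $\Psi(i\ell)=i\Psi_*$ with $\Psi_*>0$, and $\Lambda=e^{-4\Psi_*}$. Near $i\ell$,

$$
\Psi=i\Psi_*+\frac{E\gamma^2}{20}(\xi-i\ell)^5+\cdots,
$$

while $w\rho^2$ is even about $i\ell$, with leading term $8\gamma^{-3}(\xi-i\ell)^{-6}$. The residue of $g$ is therefore $4iEe^{-2\Psi_*}/(5\gamma)$, and

$$
C_y-C_x=\frac{6\pi E\gamma}{5\sinh2\Psi_*}>0 . \tag{22}
$$

In the circular limit, Eqs. (10) and (20) give

$$
C_z-\frac{C_x+C_y}2\to\frac{\pi\gamma^2w_0}{k}\left[\frac{1+3Y}{(1-3Y)^2}+\frac{15Y(1+Y)}{2(1-3Y)^3}-\frac{5+9Y}2\right].
$$

Since $1-3Y=1/n^2$, the first term in the bracket exceeds $16$ and the last is smaller than $4$ in magnitude. Thus $C_z>C_x$ at small eccentricity.

At exact resonance, $\sigma=\chi=0$ is therefore a nondegenerate minimum of $G$. Let $\varphi$ be the polar angle in the $(s_y,\sigma)$ plane. Then $G-C_x=(1-s_x^2)C(\varphi)$ with $C>0$. The period on the level $G-C_x=\epsilon$ is

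$$
\int_0^{2\pi}\frac{d\varphi}{2\sqrt{C(C-\epsilon)}},
$$

which has a positive derivative in $\epsilon$. The minimum and this twist persist when the linear term of Eq. (21) is small. This holds for $(E,J)$ in a strip of width $c'S$ about a compact part of the resonant arc, for some $c'>0$.

The map (18) is defined on a disc about the minimum and preserves the area form induced by $d\alpha$. Every closed curve about the minimum therefore meets its image. Moser's small twist theorem [21] says that an analytic annulus map $(\varphi,j)\mapsto(\varphi+S\Omega(j),j)+O(S^2)$, with this intersection property and $\Omega'\ne0$, has invariant curves close to circles for all small $S$. Applied in the action-angle variables of $G$, it confines a fixed disc about $\sigma=\chi=0$ forever to a prescribed small neighbourhood of that point. The corresponding initial data form an open set of volume at least $cS$.

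On these orbits,

$$
z=\frac SJ\sqrt{r^2+J^2}\,\sqrt{1-\sigma^2}\,\cos(\chi-\Psi)+O(S^2).
$$

For $\sigma=\chi=0$, the cosine equals $+1$ at every apocenter and reaches $-1$ only at smaller radii. The maximum of the leading term thus exceeds the modulus of its minimum by a fixed multiple of $S$. This remains true when $(\sigma,\chi)$ varies in a sufficiently small neighbourhood. Since $z_+-z_-$ is of order $S$, the theorem follows. ∎

## 5. Conclusions

Neither a large spin nor spin-spin coupling is necessary for asymmetrical orbits. Around a rotating black hole, decreasing the spin narrows the resonant layer in which we find them, but their asymmetry stays finite. Within that layer, Eq. (15) decides which orbits are asymmetrical in the small-spin limit. Around a nonrotating black hole the vertical excursions are of order $S$, and their relative asymmetry stays finite. In both cases the layer has width of order $S$, so a scan on a fixed grid can miss it.

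The results have several limits. We have not estimated $S_0$, and we do not claim that the orbits seen at $S=0.8$ in Ref. [6] belong to the same resonances. The criterion is proved near the reference orbits, and we give no upper bound on the volume of asymmetrical orbits elsewhere. For $\kappa=1$ the locking potential vanishes at order $S^2$, and our argument does not decide that case. Finally, we have neglected radiation reaction, so we make no claim about gravitational-wave observations.
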